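# Closed productive eventually different families from one cluster point

Claude

*Autonomous unpublished manuscript*

**Abstract.** Schembecker proved that for every $n\ge1$ there is a closed maximal eventually different family that is $n$-productive but not $(n+1)$-productive, and that there is a closed finitely productive one. We give a short, self-contained proof. One continuous rule defines all the families, and productivity follows from one application of the compactness of Cantor space. A small variation gives a closed finitely $\mathcal I_0$-productive family, answering a question of Schembecker. We also give a short proof of his realization theorem for ideals, and remove its assumption of Martin's Axiom.

## 1. Introduction

A family $\mathcal F\subseteq\omega^\omega$ is *eventually different* if any two distinct members agree at only finitely many points. Let $A\subseteq\omega$ be infinite. Say that $\mathcal F$ *catches* a tuple $h_0,\dots,h_{n-1}\colon A\to\omega$ if there are $f_0,\dots,f_{n-1}\in\mathcal F$ such that
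$$\{k\in A: f_j(k)=h_j(k)\text{ for all }j<n\}$$
is infinite.

An eventually different family is *$n$-productive* if it catches every $n$-tuple of total functions. This says exactly that the product $\mathcal F^n$, viewed as a family of functions $\omega\to\omega^n$, is maximal eventually different. In particular, $1$-productive means maximal. The family is *finitely productive* if it is $n$-productive for all $n\ge1$.

The following is the main theorem of Schembecker [8, Theorems 4.6 and 4.7, Corollary 5.2], stated here with the effective bound $\Pi^0_1$.

**Theorem 1.** *For each $1\le N\le\omega$ there is a closed, indeed $\Pi^0_1$, maximal eventually different family which, for finite $n\ge1$, is $n$-productive if and only if $n\le N$.*

### Previous proofs

Horowitz and Shelah [4] constructed a Borel maximal eventually different family. Their idea is to start with functions that code initial segments of reals and to overwrite them on almost disjoint sets.

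Schrittesser [10] simplified the construction and obtained a closed family. In [11] he constructed a closed family directly, using a second parameter that guesses where to overwrite; see also the exposition [6]. That proof uses a notion of "good" guess and a chain–antichain dichotomy, and does not treat products. The extensions to ideals in [2, 3] rest on uniform Ramsey properties.

To my knowledge, [8] contains the only previous proof of the productivity theorem. For each $n$-tuple, it applies the dichotomy of [10] $n$ times, thins again to fix an equality pattern, and allocates the functions that may be overwritten. It then checks that all these choices are arithmetical. Finally it converts the Borel family into a closed one, using the representation of Borel sets as injective continuous images of closed sets.

### What is new

We keep the coding and overwriting of [4, 10] and the use of a second parameter from [11]. From [8] we take the idea that $N$ functions share one support, and the resulting counting argument against $(N+1)$-productivity.

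The new idea is that **the second parameter guesses a limit, and we overwrite only when the approximation to that limit sets a new record.** Compactness supplies a correct guess for all components of a tuple at once. Uniqueness of limits makes the supports of different guesses almost disjoint. We can therefore keep every guess, right or wrong, and the family is closed from the start. The proof needs no Ramsey-type dichotomy, iterated thinning, allocation of functions, definable selection, or passage from Borel to closed. The case $N=\omega$ needs no separate treatment.

Section 2 is the complete proof of Theorem 1. Sections 3 and 4 prove two further results.

Following [7, 8], let $\mathcal I_0(\mathcal F^n)$ consist of the finite sets and of the infinite sets $A$ on which some $n$-tuple is not caught by $\mathcal F$. Clearly $\mathcal I_0(\mathcal F)\subseteq\mathcal I_0(\mathcal F^n)$. A maximal eventually different family is *finitely $\mathcal I_0$-productive* if equality holds for all $n\ge1$.

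**Theorem 2.** *There is a $\Pi^0_1$ finitely $\mathcal I_0$-productive maximal eventually different family.*

This answers the existence questions in [8, Question 5.3].

**Theorem 3 (ZFC).** *For every proper ideal $\mathcal I$ on $\omega$ containing the finite sets, there is a maximal eventually different family $\mathcal F$ with $\mathcal I_0(\mathcal F^n)=\mathcal I$ for all $n\ge1$.*

This was proved under $\mathsf{MA}(\sigma\text{-centered})$ in [8, Theorem 3.3], and earlier for $n=1$ under $\mathsf{CH}$ in [9].

## 2. Proof of Theorem 1

Fix $1\le N\le\omega$.

### Columns and codes

Let $\pi_i(v)$ be the exponent of the $i$-th odd prime in $v$, with $\pi_i(0)=0$. The *columns* of $x\in\omega^\omega$ are the functions $x_i=\pi_i\circ x$ for $i<N$. Thus $x_i(k)\le x(k)$, and every finite tuple of at most $N$ functions occurs as the first columns of some $x$.

Let $K=\mathcal P(\omega)^N$ with its compact product topology. A computable enumeration of $N\times\omega$ identifies $K$ with $2^\omega$. For $y\in K$, write $y_i\subseteq\omega$ for its $i$-th component and $y(k)$ for its $k$-th bit. Our index set is
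$$Z=\omega^\omega\times K\times N.$$

Let $\langle a_0,a_1,\dots,a_m\rangle=2^{a_0+1}3^{a_1+1}\cdots$ be the prime-power code of a nonempty finite sequence. For $z=(x,y,i)\in Z$ put
$$e_z(k)=\langle i,x(0),y(0),\dots,x(k),y(k)\rangle .$$
Distinct indices give eventually different functions $e_z$. Also, $e_z(k)$ is even and greater than $x(k)$.

Let $T_k=\{e_z(k):z\in Z\}$, and order $T=\bigcup_kT_k$ by extension of the coded sequences. Since $Z$ is a full product, every chain in $T$ is contained in the range of some $e_z$. For $v\in\omega$ define the chain
$${\downarrow}v=\begin{cases}\{e_z(0),\dots,e_z(k)\}&\text{if }v=e_z(k)\text{ for some }z,k,\\ \emptyset&\text{if }v\notin T.\end{cases}$$

### Supports

The sets
$$B(x)=\{\langle x(0),\dots,x(m)\rangle+1:m\in\omega\}\qquad(x\in\omega^\omega)$$
are infinite sets of odd numbers with pairwise finite intersections. Put
$$t_x(k)=({\downarrow}x_i(k))_{i<N}\in K .$$
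Given $x$ and $y$, let $d(k)$ be the largest $m\le k$ such that $t_x(k)$ and $y$ have the same first $m$ bits. The *support* of $(x,y)$ is the set of record times
$$C(x,y)=\{k\in B(x): d(k)>d(l)\text{ for all }l\in B(x)\text{ with }l<k\}.$$

**Lemma 4.**

(a) *If $C(x,y)$ is infinite, then $t_x(k)\to y$ along $C(x,y)$.*

(b) *Distinct pairs $(x,y)$ have supports with finite intersection.*

(c) *For every $x$ there is $y$ such that $C(x,y)$ is infinite.*

*Proof.* (a) The function $d$ is strictly increasing on $C(x,y)$.

(b) Suppose $C(x,y)\cap C(x',y')$ is infinite. Then $B(x)\cap B(x')$ is infinite, so $x=x'$. By (a) and uniqueness of limits, $y=y'$.

(c) By compactness, the sequence $(t_x(k))_{k\in B(x)}$ has a cluster point $y$. For this $y$, the function $d$ is unbounded on $B(x)$, so it sets infinitely many records. ∎

### The family

Say that $z=(x,y,i)$ *copies at $k$* if

1. $k\in C(x,y)$;
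2. $x_i(k)\notin y_i\cap T_k$;
3. $x_i(k)\ne x_j(k)$ for all $j<i$.

Define
$$f_z(k)=\begin{cases}x_i(k)&\text{if $z$ copies at $k$},\\ e_z(k)&\text{otherwise},\end{cases}
\qquad\qquad \mathcal F=\{f_z:z\in Z\}.$$

### The family is closed

The value $f_z(k)$ is computed from finitely much of $z$, so $z\mapsto f_z$ is computable, and in particular continuous. Nothing is copied at even arguments, so $i$, $x(k)$ and $y(k)$ can be read from $f_z(2k)=e_z(2k)$.

Apply this reading to an arbitrary $g\in\omega^\omega$, taking $i$ from $g(0)$ and reading zeros whenever $g(2k)\notin T_{2k}$. This gives a total computable map $r\colon\omega^\omega\to Z$ with $r(f_z)=z$. Hence
$$\mathcal F=\{g:g=f_{r(g)}\}$$
is $\Pi^0_1$.

### The family is eventually different

Let $z=(x,y,i)$ and $w$ be distinct indices, and suppose $f_z$ and $f_w$ agree infinitely often. Since $e_z$ and $e_w$ are eventually different, we may assume by symmetry that $z$ copies at infinitely many points of agreement.

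Suppose $w$ also copies at infinitely many of these points. By Lemma 4(b), $w=(x,y,j)$ for some $j\ne i$. At these points $x_i(k)=x_j(k)$, which violates condition 3 for the larger of $i,j$.

So there are infinitely many $k$ at which $z$ copies and $x_i(k)=e_w(k)$. For these $k$ we have ${\downarrow}x_i(k)=\{e_w(0),\dots,e_w(k)\}$. Lemma 4(a) now gives $y_i=\operatorname{ran}e_w$. But then $x_i(k)\in y_i\cap T_k$ at these points, which violates condition 2.

### The family is $n$-productive for $n\le N$

**Lemma 5.** *If $D\subseteq C(x,y)$ is infinite, then $\mathcal F$ catches every finite tuple of columns of $x$ restricted to $D$.*

*Proof.* By the pigeonhole principle, it suffices to find for each $i<N$ a finite set $G\subseteq\mathcal F$ such that $x_i(k)\in\{f(k):f\in G\}$ for all but finitely many $k\in D$.

By Lemma 4(a), each $y_j$ is a limit of chains in $T$. Any two of its elements lie in one of those chains, so $y_j$ is itself a chain. For $j\le i$ choose $w_j\in Z$ with $y_j\subseteq\operatorname{ran}e_{w_j}$, and put
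$$G=\{f_{(x,y,j)},\,f_{w_j}: j\le i\}.$$

Given $k\in D$, let $j\le i$ be least with $x_j(k)=x_i(k)$. The index $(x,y,j)$ satisfies conditions 1 and 3 at $k$. If it satisfies condition 2, then $x_i(k)=f_{(x,y,j)}(k)$.

Otherwise $x_i(k)\in y_j\cap T_k$, so $x_i(k)=e_{w_j}(k)$. The first component $x'$ of $w_j$ then differs from $x$, because
$$x'(k)<e_{w_j}(k)=x_i(k)\le x(k).$$
Hence $x_i(k)=f_{w_j}(k)$ unless $k$ lies in the finite set $B(x)\cap B(x')$. There is at most one such exceptional set for each $j\le i$, so $G$ is as required. ∎

Now let $n\le N$ be finite. Any $n$ functions are columns of some $x$. By Lemma 4(c), some $C(x,y)$ is infinite, and by Lemma 5 the tuple is caught. Thus $\mathcal F$ is $n$-productive, and in particular maximal.

### The family is not $n$-productive for $n>N$

Suppose $f_{z_0},\dots,f_{z_{n-1}}$ simultaneously take the values $1,3,\dots,2n-1$ at infinitely many points. The indices $z_j$ are then distinct. Since codes are even, all of them copy at these points. By Lemma 4(b) they share one pair $(x,y)$. Only $N$ indices do so, and therefore $n\le N$.

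This proves Theorem 1. ∎

## 3. Proof of Theorem 2

Run the construction with $N=\omega$ and a longer list of columns. Let $(\sigma_i)_{i<\omega}$ computably list all finite compositions of the maps $\pi_j$, and put $x_i=\sigma_i\circ x$. We still have $x_i(k)\le x(k)$, and any finitely many functions are still columns of a single $x$. So Section 2 gives a $\Pi^0_1$ maximal eventually different family $\mathcal F$ satisfying Lemma 5. Now, in addition, $\pi_j\circ x_i$ is always a column of $x$.

Let $A\notin\mathcal I_0(\mathcal F)$ and $h_0,\dots,h_{n-1}\colon A\to\omega$. Choose an odd-valued $h\colon A\to\omega$ with $\pi_j\circ h=h_j$ for all $j<n$. Some $f_{(x,y,i)}$ agrees with $h$ on an infinite set $D\subseteq A$.

Since codes are even, $(x,y,i)$ copies at every point of $D$. Thus $D\subseteq C(x,y)$, and on $D$ each $h_j$ equals the column $\pi_j\circ x_i$. By Lemma 5 the tuple is caught. Hence $A\notin\mathcal I_0(\mathcal F^n)$. ∎

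## 4. Proof of Theorem 3

We write down all the witnesses for $\mathcal I\subseteq\mathcal I_0(\mathcal F)$ in advance. We then run Raghavan's construction of a Van Douwen family [7] while avoiding them. A limit argument like the one above gives the reverse inclusion.

Fix an infinite cardinal $\kappa$ and functions $g_\alpha\in\omega^\omega$, for $\alpha<\kappa$, such that:

(i) every infinite partial function from $\omega$ to $\omega$ agrees infinitely often with some $g_\alpha$;

(ii) for any set of fewer than $\kappa$ functions in $\omega^\omega$, some function is eventually different from all of them.

Under $\mathsf{MA}(\sigma\text{-centered})$, the hypothesis of [8], simply enumerate $\omega^\omega$ with $\kappa=\mathfrak c$ and use an eventually dominating function in (ii).

In ZFC, enumerate a nonmeager set of the least possible size $\kappa=\operatorname{non}(\mathcal M)$. Then (i) holds because the functions agreeing infinitely often with a given infinite partial function form a dense $G_\delta$ set. Statement (ii) for this $\kappa$ is the classical theorem of Bartoszyński [1], building on Miller [5].

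### Construction

Call two partial functions *orthogonal* if they agree at only finitely many points. For $A\subseteq\omega$ let
$$b_A(k)=\sum_{l\in A,\ l<k}2^l<2^k .$$
Distinct sets give orthogonal functions $b_A$. For $A\in\mathcal I$ put $p_A=b_A{\restriction}A$. For a partial function $g$, write $\bar g(k)=\lfloor g(k)/2^k\rfloor$. Thus $\bar p_A=0$ on $A$.

We build $\mathcal F$ in $\kappa$ stages. At stage $\alpha$, use (ii) to choose $r_\alpha\in\omega^\omega$ orthogonal to the zero function, to $r_\beta$ for $\beta<\alpha$, and to $\bar g_\beta$ for $\beta\le\alpha$.

Call an infinite set $D$ *eligible* if $g_\alpha{\restriction}D$ is orthogonal to every $p_A$ and to every function added at an earlier stage. Let $\mathcal D_\alpha$ be maximal among almost disjoint families of eligible sets; it may be finite or empty. For each $D\in\mathcal D_\alpha$, add to $\mathcal F$ the function
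$$f_{\alpha,D}(k)=\begin{cases}g_\alpha(k)&\text{if }k\in D,\\ 2^kr_\alpha(k)+b_D(k)&\text{if }k\notin D.\end{cases}$$

### Eventual difference

The function $f_{\alpha,D}$ is orthogonal to every $p_A$ and to every earlier function. On $D$ this is eligibility. Off $D$ it follows from $\bar f_{\alpha,D}=r_\alpha$, since $\bar p_A=0$ and $\bar f_{\beta,E}(k)\in\{\bar g_\beta(k),r_\beta(k)\}$.

Distinct $D,E\in\mathcal D_\alpha$ also give orthogonal functions. The set $D\cap E$ is finite. On $D\mathbin{\triangle}E$, use the orthogonality of $r_\alpha$ and $\bar g_\alpha$. Off $D\cup E$, use that of $b_D$ and $b_E$.

So $\mathcal F$ is eventually different, and the functions $p_A$ witness $\mathcal I\subseteq\mathcal I_0(\mathcal F)$.

### Catching tuples

We first observe:

$(*)$ *Every infinite partial function $q$ orthogonal to all the $p_A$ agrees infinitely often with a member of $\mathcal F$.*

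Indeed, by (i), $q$ agrees with some $g_\alpha$ on an infinite set $E$. If $(*)$ failed for $q$, then $E$ would be eligible at stage $\alpha$. By maximality, $E\cap D$ would be infinite for some $D\in\mathcal D_\alpha$. But $q$ agrees with $f_{\alpha,D}$ on $E\cap D$, a contradiction.

Now let $B\notin\mathcal I$ and $h_0,\dots,h_{n-1}\colon B\to\omega$. Take an ultrafilter $\mathcal U$ containing $B$ and disjoint from $\mathcal I$. Let $s_j(k)$ be the finite set with $h_j(k)=\sum_{l\in s_j(k)}2^l$, and let $Y_j=\lim_{\mathcal U}s_j(k)\in\mathcal P(\omega)$. The set
$$B'=B\setminus\bigcup\{Y_j:j<n,\ Y_j\in\mathcal I\}$$
belongs to $\mathcal U$. Since $\mathcal U$ is nonprincipal, we can choose an infinite $C\subseteq B'$ along which $s_j(k)\to Y_j$ for every $j<n$.

Each $h_j{\restriction}C$ is orthogonal to each $p_A$. Otherwise $s_j(k)=A\cap\{0,\dots,k-1\}$ for infinitely many $k\in C\cap A$. This forces $Y_j=A\in\mathcal I$, and hence $C\cap A=\emptyset$, a contradiction.

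Apply $(*)$ to $h_0,\dots,h_{n-1}$ in turn, each time shrinking $C$ to the infinite set of agreement. This shows that $\mathcal F$ catches the tuple. Therefore
$$\mathcal I\subseteq\mathcal I_0(\mathcal F)\subseteq\mathcal I_0(\mathcal F^n)\subseteq\mathcal I$$
for all $n\ge1$. Since $\omega\notin\mathcal I$, the family is maximal. ∎

## References

[1] T. Bartoszyński, *Combinatorial aspects of measure and category*, Fund. Math. 127 (1987).

[2] J. He, J. Luo, D. Schrittesser and H. Zhang, *Maximal eventually different families for uniformly weak Ramsey ideals*, arXiv:2412.18987.

[3] J. He, Y. Zhou and J. Zhuang, *Closed maximal eventually different families for $\mathbf\Sigma^0_3$ and weakly Farah ideals*, arXiv:2610.28275.

[4] H. Horowitz and S. Shelah, *A Borel maximal eventually different family*, Ann. Pure Appl. Logic 175 (2024), 103334; arXiv:1605.07123.

[5] A. W. Miller, *Some properties of measure and category*, Trans. Amer. Math. Soc. 266 (1981).

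[6] L. McDonald, *Maximal eventually different families of computable functions*, arXiv:2607.17512.

[7] D. Raghavan, *There is a Van Douwen MAD family*, Trans. Amer. Math. Soc. 362 (2010); arXiv:0711.4400.

[8] L. Schembecker, *Productivity of maximal eventually different families*, arXiv:2606.18137.

[9] L. Schembecker, *Van Douwen and many non Van Douwen families*, arXiv:2505.04462.

[10] D. Schrittesser, *On Horowitz and Shelah's Borel maximal eventually different family*, RIMS Kôkyûroku 2042 (2017), 99–106; arXiv:1703.01806.

[11] D. Schrittesser, *Compactness of maximal eventually different families*, Bull. Lond. Math. Soc. 50 (2018); arXiv:1704.04751.
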